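\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\LSC}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\Surv}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Comparison without coupling]{Superdiffusions with large mass
creation --- comparison without coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Engl\"ander constructed the superdiffusion associated with
$Lu+\beta u-\alpha u^2$ for large $\beta$. For $\alpha=\beta$ they showed
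that almost sure growth bounds for the corresponding branching diffusion
pass to its total mass. We give short proofs of both results.
\begin{itemize}
\item The comparison follows from the convergence of one bounded
supermartingale. It needs only Poissonization at fixed times, and no
coupling, stopping times or path continuity.
\item The construction is a monotone limit of Laplace functionals. It needs
no $H$-transform, and works under a necessary and sufficient condition.
\end{itemize}
We also correct the accompanying criterion for the mass to tend to infinity
on survival, and show by an example that a correction is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superdiffusions}

Let $L$ generate a diffusion on a domain $D\subseteq\R^d$. The
$(L,\beta,\alpha;D)$-superdiffusion $X$ is a measure-valued Markov process
whose mass moves according to $L$, is created at rate $\beta$, and branches
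with intensity $\alpha>0$. Its Laplace functionals are governed by the
equation $\dot u=Lu+\beta u-\alpha u^2$. When $\alpha=\beta$, the same
equation governs the branching diffusion $Z$, whose particles move according
to $L$ and split in two at rate $\beta$.

Engl\"ander and Pinsky \cite{EP} constructed $X$ when the generalized
principal eigenvalue of $L+\beta$ is finite. Chen and Engl\"ander \cite{CE}
went beyond this case, allowing for instance $L=\frac12\Delta$ and
$\beta(x)=1+|x|^p$ with $0<p\le2$. The mass then grows faster than any
exponential.

\subsection{Motivation}

Growth rates are easier to find for particles than for measures, so one
wants to transfer them from $Z$ to $X$. This is done by the main theorem of
\cite{CE}, numbered 1.1 there. (Our references are to the arXiv version of
June 2017.) We prove it in the following form. Write $|\mu|$ for the total
mass of $\mu$, and suppose that $0\in D$.

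\begin{thm}[Comparison of $Z$ and $X$]\label{comparison}
Let $X$ be the $(L,\beta,\beta;D)$-superdiffusion started at $\delta_0$, and
let $Z$ start with a Poisson$(1)$ number of particles at $0$. Put
$\Surv=\{|X_t|>0\text{ for all }t\ge0\}$. Let $f:[0,\infty)\to[0,\infty)$ be
continuous, with $f(t)\to\infty$.
\begin{enumerate}
\item[(i)] If $\limsup_t|Z_t|/f(t)\le1$ a.s., then
$\limsup_t|X_t|/f(t)\le1$ a.s.
\item[(ii)] If $\liminf_t|Z_t|/f(t)\ge1$ a.s.\ on the event that $Z$
survives, then $\liminf_t|X_t|/f(t)\ge1$ a.s.\ on $\{|X_t|\to\infty\}$.
In particular this holds a.s.\ on $\Surv$, provided that $|X_t|\to\infty$
a.s.\ on $\Surv$.
\item[(iii)] The last proviso is satisfied in each of these cases:
\begin{enumerate}
\item[(a)] $\inf_D\beta>0$;
\item[(b)] $D=\R^d$, $L$ is conservative, and $\frac1\beta L$ has bounded
coefficients.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}[Relation to the original statement]
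The hypothesis of (ii) is weaker than in \cite{CE}, where the lower bound on
$Z$ is required with probability one. It has to be weakened to be usable,
since $Z$ is empty with probability $1/e$.

In place of (iii), \cite{CE} asks only for bounds on the coefficients of
$\frac1\beta L$. In that generality the assertion is false, as the Appendix
shows. The argument in \cite{CE} takes $D=\R^d$ at this point, and its path
continuity is derived from the compact support property. That property
forces $L$ to be conservative (Remark \ref{csp}), so (b) covers the setting
of that argument. $\hfill\diamond$
\end{rem}

The proof in \cite{CE} starts from the coupling of $X$ and $Z$ as processes,
due to Fleischmann and Swart \cite[Theorem 6]{FS}. It establishes path
continuity, extends the coupling to stopping times, and then combines
Poisson tail bounds with the Borel--Cantelli lemma along a sequence of such
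times. We replace all of this by the inequality
\[
E\Big[\limsup_{t\to\infty}\pi(|X_t|,B_t)\Big]
\le\mathsf P\big(|Z_t|\in B_t\text{ for arbitrarily large }t\big),
\]
where $\pi(m,\cdot)$ is the Poisson law of mean $m$ and the sets $B_t$ are
arbitrary. Its proof takes a few lines (Lemma \ref{transfer}). Parts (i)
and (ii) are two choices of $B_t$.

The ingredients are known. The fixed-time Poissonization identity is
\cite[Lemma 1]{FS}, where earlier uses are listed. It is an intertwining of
semigroups, as in Rogers and Pitman \cite{RP}, and it is a standard fact that
intertwinings carry excessive functions to excessive functions. We apply this
fact to a hitting probability of $Z$, and know of no earlier use of it for
the present purpose. Indeed, as recounted in \cite[Section 1.7]{FS},
Engl\"ander and Kyprianou \cite{EK} had set fixed-time Poissonization aside
as too weak to relate long-time behavior. Our analytic tools, exhaustion by
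Dirichlet problems and a barrier of Keller--Osserman type, are used in the
same way in \cite{EP}.

\subsection{Outline}

Section \ref{prelim} collects classical facts and defines the cumulant
semigroup. Section \ref{construction} reproves the other principal result of
\cite{CE}, the construction of $X$ (Theorem 3.1 there). Section
\ref{poisson} proves Theorem \ref{comparison} and deduces the transfer of
super-exponential rates. The counterexample in the Appendix is not used
elsewhere. No proof relies on a result of \cite{CE}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $\M_{loc}(D)$ for the locally finite measures on $D$, with the vague
topology, and $\M_c(D)$ for those of compact support. Let $C_c^+(D)$ be the
nonnegative continuous functions of compact support. Let $\LSC$ be the class
of their increasing limits, that is, the lower semicontinuous functions
$D\to[0,\infty]$. Fix smooth domains $D_1\Subset D_2\Subset\cdots$ with
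union $D$.

As in \cite{CE}, $L=\frac12\nabla\cdot a\nabla+b\cdot\nabla$, where $a$ and
$b$ are locally $C^{1,\eta}$ and $a$ is symmetric and positive definite. The
functions $\alpha>0$ and $\beta$ are locally $C^\eta$. By the
\emph{coefficients} of an operator we mean the functions multiplying
$\partial_i\partial_j$ and $\partial_i$. Let $(Y,\mathbb P_x)$ be the
$L$-diffusion, killed at its exit time $\tau_D$. We call $L$
\emph{conservative} if $\tau_D=\infty$ a.s. Put
\[
T_tg(x)=\mathbb E_x\Big[e^{\int_0^t\beta(Y_s)\,\dd s}g(Y_t);\ t<\tau_D\Big].
\]
The construction in \cite{CE} is made under the following hypothesis.

\begin{assumption}\label{CEassumption}
There is a positive $h\in C^2(D)$ with $T_th(x)<\infty$ for all $t$ and $x$.
\end{assumption}

\subsection{Classical facts}

Solutions, subsolutions and supersolutions of the cumulant equation
\begin{equation}\label{cumulant}
\dot u=Lu+\beta u-\alpha u^2
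\end{equation}
are understood to be nonnegative, classical, and continuous up to $t=0$.
Besides interior parabolic estimates \cite{Li} and the maximum principle, we
use four facts.

\smallskip
\noindent\textbf{(F1) Comparison.} Let $U\Subset D$. If a supersolution
dominates a subsolution on the parabolic boundary of $U\times[0,T]$, both
being continuous on $\overline U\times[0,T]$, then it dominates it throughout
\cite[Proposition 7.2]{EP}.

\smallskip
\noindent\textbf{(F2) Bounded coefficients.} For $g\in C_c^+(D_n)$, let
$S_t^ng$ solve \eqref{cumulant} in $D_n$ with initial value $g$ and boundary
value zero. There is a Markov transition semigroup $Q_t^n$ on the finite
measures on $D_n$ such that
\begin{equation}\label{boundedcase}
\int e^{-\la g,\nu\ra}\,Q^n_t(\mu,\dd\nu)=e^{-\la S^n_tg,\mu\ra}.
\end{equation}
See \cite{Dy,Fi} and \cite[Appendix A]{EP}.

\smallskip
\noindent\textbf{(F3) McKean's formula} \cite{Mc}. Let $\alpha=\beta$, and let
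$\mathbf P_x$ be the law of $Z$ started with one particle at $x$. Let $Z^n$
consist of the particles whose ancestral paths have stayed in $D_n$. Then
$\mathbf E_x\prod_{y\in Z^n_t}(1-g(y))=1-S^n_tg(x)$ for $g\in C_c^+(D_n)$
with $g\le1$.

\smallskip
\noindent\textbf{(F4) Random measures.} A law on $\M_{loc}(D)$ is determined
by its Laplace functional on $C_c^+(D)$. A sequence of such laws is
relatively compact if, for each $g\in C_c^+(D)$, the laws of $\la g,\nu\ra$
are tight \cite[Chapters 12 and 16]{Ka}.

\subsection{The cumulant semigroup}

Extend $S_t^ng$ by zero outside $D_n$. By monotone convergence, $S^n_t$
extends to an increasing map $\LSC\to\LSC$ that commutes with increasing
limits and satisfies \eqref{boundedcase}. Here $S_t^ng$ depends only on
$g1_{D_n}$. These maps form a semigroup because the $Q_t^n$ do. Jensen's
inequality gives $S_t^n(\eps g)\ge\eps S_t^ng$ for $0<\eps\le1$. By (F1) and
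the Feynman--Kac formula, $S^n_tg\le S_t^{n+1}g$ and $S^n_tg\le T_tg$, first
for $g\in C_c^+(D_n)$ and then for $g\in\LSC$. Define
\[
S_tg=\sup_nS_t^ng,\qquad g\in\LSC.
\]
Since suprema can be interchanged, $S_t:\LSC\to\LSC$ is increasing and
commutes with increasing limits, and
\begin{equation}\label{properties}
S_tS_s=S_{t+s},\qquad \eps S_tg\le S_t(\eps g)\le\eps T_tg\quad(0<\eps\le1).
\end{equation}

\begin{lem}[A barrier]\label{barrier}
Let $B=B(x_0,R)\Subset D$, and let $M$ bound the absolute values of the
coefficients of $\frac1\alpha L$ on $B$. Put $m=\sup_B\beta^+/\alpha$,
$\alpha_B=\inf_B\alpha$ and
\[
\rho(x)=1-|x-x_0|^2/R^2,\qquad\kappa=28d^2M(R^{-1}+R^{-2}).
\]
Then for nonzero $g\in\LSC$ we have on $B$
\[
S_tg\le m+\kappa\rho^{-2}+\theta(t),\qquad
\theta(t):=(\alpha_Bt+1/\sup g)^{-1}.
\]
\end{lem}

\begin{proof}
We may take $g\in C_c^+(D)$. Call the right side $V$. Differentiation gives
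$\frac1\alpha L\rho^{-2}\le\kappa\rho^{-4}$, so
\[
LV+\beta V-\alpha V^2\le\alpha\big(\kappa^2\rho^{-4}-(V-m)^2\big)
\le-\alpha\theta^2\le\dot V.
\]
Also $V\ge g$ at $t=0$, and $V$ blows up at $\partial B$. By (F1) on slightly
smaller balls, $S_t^ng\le V$ for all large $n$.
\end{proof}

\begin{lem}[Minimal solution]\label{minimal}
For $g\in C_c^+(D)$, the function $S_tg$ is the minimal solution of
\eqref{cumulant} in $D$ with initial value $g$. If $g\ne0$ and $t>0$, it is
positive everywhere.
\end{lem}

\begin{proof}
By Lemma \ref{barrier}, the functions $u_n=S^n_tg$ are locally bounded on
$D\times[0,\infty)$, uniformly in $n$. By interior estimates their limit
solves \eqref{cumulant} for $t>0$. Fix $k$ with
$\operatorname{supp}g\subset D_k$. For $n>k$, the function $w=u_n-u_k$ is
uniformly bounded on $D_k\times[0,1]$, vanishes at $t=0$, and satisfies
$\dot w\le(L+\beta)w$. Hence $0\le w\le C\,\mathbb P_x(\tau_{D_k}\le t)$
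there, with $C$ independent of $n$. So the limit attains the initial value
locally uniformly. Any other solution dominates every $u_n$, by (F1).
Positivity is the strong maximum principle for $u_n$.
\end{proof}

\section{Superprocess with general mass creation}\label{construction}

As in \cite{CE}, the log-Laplace equation is understood to prescribe the
transition probabilities. Its usual form is the case $s=0$ of
\eqref{logLaplace} below.

\begin{thm}[Construction]\label{existence}
Suppose that
\begin{equation}\label{N}
\lim_{\eps\downarrow0}S_t(\eps g)(x)=0\qquad
\text{for all }t\ge0,\ x\in D,\ g\in C_c^+(D),
\end{equation}
which is the case under Assumption \ref{CEassumption}. Then there is an
$\M_{loc}(D)$-valued Markov process $(X,P_\mu)$, $\mu\in\M_c(D)$, unique in
law, with $X_0=\mu$ and
\begin{equation}\label{logLaplace}
E_\mu\big[e^{-\la g,X_{s+t}\ra}\mid\mathcal F_s\big]=e^{-\la S_tg,X_s\ra},
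\qquad g\in C_c^+(D),\ s,t\ge0.
\end{equation}
Conversely, \eqref{N} holds whenever such a process exists.
\end{thm}

\begin{proof}
Under Assumption \ref{CEassumption} we have $g\le ch$ for some $c$. Then
$S_t(\eps g)\le\eps cT_th$, which gives \eqref{N}. For the converse
assertion, apply \eqref{logLaplace} to $\eps g$, with $s=0$ and
$\mu=\delta_x$, and let $\eps\downarrow0$. Now assume \eqref{N}.

\emph{The state space.} Let $\EE$ consist of those $\mu\in\M_{loc}(D)$ for
which
\[
\lim_{\eps\downarrow0}\la S_t(\eps g),\mu\ra=0
\qquad\text{for all }t\ge0,\ g\in C_c^+(D).
\]
It contains $\M_c(D)$, by Lemma \ref{barrier} and dominated convergence. It
is enough to test this condition at integer times and on one nonzero
$\psi\in C_c^+(D)$. Indeed, given $t$ and $g$, take an integer $k>t$. By
Lemma \ref{minimal} there is $\delta>0$ with $\delta g\le S_{k-t}\psi$, and
\eqref{properties} gives $S_t(\eps\delta g)\le S_k(\eps\psi)$. In particular
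$\EE$ is a Borel set.

\emph{The kernels.} Let $\mu\in\EE$, and regard $Q_t^n(\mu|_{D_n},\cdot)$ as
a law on $\M_{loc}(D)$. By \eqref{boundedcase} and Markov's inequality,
\[
Q^n_t\big(\mu|_{D_n},\{\nu:\la g,\nu\ra>1/\eps\}\big)
\le2\la S_t(\eps g),\mu\ra,\qquad g\in C_c^+(D).
\]
So these laws have a limit point $Q_t(\mu,\cdot)$, by (F4). It satisfies
\begin{equation}\label{kernel}
\int e^{-\la g,\nu\ra}\,Q_t(\mu,\dd\nu)=e^{-\la S_tg,\mu\ra}
\end{equation}
for $g\in C_c^+(D)$, and hence for $g\in\LSC$. This formula determines
$Q_t(\mu,\cdot)$. By a monotone class argument it also shows measurability
in $\mu$.

\emph{The Markov property.} Replacing $g$ by $S_sg$ in \eqref{kernel} gives
\[
\int e^{-\la S_sg,\nu\ra}\,Q_t(\mu,\dd\nu)=e^{-\la S_{t+s}g,\mu\ra}.
\]
Taking $s=k$ and $g=\eps\psi$, and letting $\eps\downarrow0$, we get
$Q_t(\mu,\EE)=1$. The same display is then the Chapman--Kolmogorov equation
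on $\EE$. Kolmogorov's extension theorem yields $(X,P_\mu)$ for every
$\mu\in\EE$. Finally, \eqref{logLaplace} extends to $g\in\LSC$ and then, by
iteration, determines all finite-dimensional distributions.
\end{proof}

\section{Poissonization method for growth rates}\label{poisson}

From now on $\alpha=\beta$, and $X$ is the process of Theorem
\ref{existence}.

\subsection{Poissonization at fixed times}

We have $Z^n_t\uparrow Z_t$, where $|Z_t|=\infty$ is allowed. So (F3) gives,
by monotone limits,
\begin{equation}\label{McKean}
\mathbf E_x\prod_{y\in Z_t}(1-g(y))=1-S_tg(x),\qquad g\in\LSC,\ g\le1.
\end{equation}
In particular, \eqref{N} says exactly that $Z_t$ is a.s.\ locally finite.
This includes $L=\frac12\Delta$ with $\beta(x)=1+C|x|^2$, where Assumption
\ref{CEassumption} is not needed. There $\mathbf E_x|Z_t|<\infty$ for all $x$
and all $t\le t_0(C)$, so $|Z_t|<\infty$ a.s.\ for every $t$ by the Markov
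property.

Let $\mathsf P_\mu$ be the law of $Z$ started from a Poisson point process
of intensity $\mu$. The next lemma is \cite[Lemma 1]{FS}, with the same
proof.

\begin{lem}[Poissonization]\label{intertwining}
For $\mu\in\EE$ and $s\ge0$, the law of $(Z_{s+r})_{r\ge0}$ under
$\mathsf P_\mu$ is $E_\mu[\mathsf P_{X_s}(\cdot)]$.
\end{lem}

\begin{proof}
Let $\phi\in C_c^+(D)$ and $g=1-e^{-\phi}$. By \eqref{McKean}, \eqref{kernel}
and the formula for the Laplace functional of a Poisson process,
\[
\mathsf E_\mu e^{-\la\phi,Z_s\ra}=e^{-\la S_sg,\mu\ra}
=E_\mu e^{-\la g,X_s\ra}=E_\mu\big[\mathsf E_{X_s}e^{-\la\phi,Z_0\ra}\big].
\]
Scaling $\phi$ to zero shows that $Z_s$ is a.s.\ locally finite. By (F4), the
two laws agree at $r=0$. The Markov property of $Z$ does the rest.
\end{proof}

\subsection{A supermartingale in place of the coupling}

Let $\pi(m,\cdot)$ be the Poisson law of mean $m$, with
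$\pi(\infty,\cdot)=\delta_\infty$.

\begin{lem}[Transfer inequality]\label{transfer}
Let $\mu\in\EE$, let $I\subset[0,\infty)$ be countable and unbounded, and let
$B_t\subset[0,\infty]$ for $t\in I$. Then
\[
E_\mu\Big[\limsup_{I\ni t\to\infty}\pi(|X_t|,B_t)\Big]
\le\mathsf P_\mu\big(|Z_t|\in B_t\text{ for arbitrarily large }t\in I\big).
\]
\end{lem}

\begin{proof}
For $\nu\in\EE$ define
\[
H_t(\nu)=\mathsf P_\nu\big(|Z_{r-t}|\in B_r\text{ for some }r\in I,\ r\ge t\big).
\]
By Lemma \ref{intertwining},
\begin{equation}\label{excessive}
E_\nu H_{t+s}(X_s)
=\mathsf P_\nu\big(|Z_{r-t}|\in B_r\text{ for some }r\in I,\ r\ge t+s\big)
\le H_t(\nu).
\end{equation}
So $H_t(X_t)$ is a supermartingale with values in $[0,1]$, and it converges
a.s.\ along $I$. By bounded convergence and the equality in \eqref{excessive}
with $t=0$, the mean of its limit is the right side of the asserted
inequality. Keeping only $r=t$ in the definition of $H_t$ shows that
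$H_t(X_t)\ge\pi(|X_t|,B_t)$ for $t\in I$.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}

Write $P=P_{\delta_0}$ and $\mathsf P=\mathsf P_{\delta_0}$. Statements
involving all $t$ refer, as usual, to a separable version of the
$[0,\infty]$-valued process $|X_t|$. One always exists
\cite[Chapter II]{Do}, and every right-continuous version is separable. Let
$I$ be a countable separating set. Since $f$ is continuous, the upper and
lower limits of $|X_t|/f(t)$ may be computed along $I$. All we need about
$\pi$ is that it concentrates on $[(1-\eps)m,(1+\eps)m]$ as $m\to\infty$,
for every $\eps>0$.

\smallskip
(i) Fix $c>1$ and take $B_t=(cf(t),\infty]$. By hypothesis, the right side in
Lemma \ref{transfer} is zero, so $\pi(|X_t|,B_t)\to0$ a.s.\ along $I$. On the
event $\{\limsup_t|X_t|/f(t)>c\}$, however, the upper limit of
$\pi(|X_t|,B_t)$ is $1$. So this event is null. Let $c\downarrow1$.

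\smallskip
(ii) Fix $0<c<1$ and take $B_t=[1,cf(t))$. If $|Z_t|\in B_t$ for arbitrarily
large $t$, then $Z$ survives and $\liminf_t|Z_t|/f(t)\le c$. So the right side
in Lemma \ref{transfer} is again zero. On the event
$\{|X_t|\to\infty,\ \liminf_t|X_t|/f(t)<c\}$, the upper limit of
$\pi(|X_t|,B_t)$ is $1$. So this event is null. Let $c\uparrow1$.

\smallskip
(iii) By \eqref{McKean}, $S_t1(x)=\mathbf P_x(Z_t\ne0)\le1$. Hence
$1-e^{-|X_t|}$ is a nonnegative supermartingale, and
\begin{equation}\label{W}
W=\lim_{t\to\infty}|X_t|\in[0,\infty]\quad\text{exists a.s.}
\end{equation}
Also, \eqref{kernel} with $g\equiv\infty$ gives
$P_\mu(X_t=0)=e^{-\la S_t\infty,\mu\ra}$.

In case (a) put $\beta_0=\inf\beta$. For $c>0$, the function
$1+(\beta_0t+c)^{-1}$ is a supersolution. By (F1),
$S_1\infty\le C:=1+1/\beta_0$, so
$P(X_{k+1}=0\mid\mathcal F_k)\ge e^{-C|X_k|}$. On $\Surv$ none of the events
$\{X_{k+1}=0\}$ occurs. By L\'evy's conditional Borel--Cantelli lemma,
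$\sum_ke^{-C|X_k|}<\infty$ a.s.\ on $\Surv$. So $W=\infty$ there.

In case (b), apply Lemma \ref{barrier} to $B(0,R)$, with $m=1$ and with $M$
independent of $R$. Letting $t\to\infty$ and then $R\to\infty$ gives
$\limsup_tS_t\infty(0)\le1$. So the event
$F=\{X_k=0\text{ for some }k\in\mathbb N\}$ has probability at least
$e^{-1}$. Since the zero measure is absorbing, $W=0$ a.s.\ on $F$. As $L$ is
conservative, $Z$ cannot die out under $\mathbf P_0$. Thus $S_t1(0)=1$ and
$Ee^{-W}=e^{-1}$. It follows that $e^{-W}=0$ a.s.\ off $F$, and in particular
on $\Surv$. \qed

\subsection{Super-exponential rates}

\begin{cor}\label{rates}
Suppose that $\inf\beta>0$. Let $\Phi$ be $\log$ or $\log\log$, and let
$\varphi$ be continuous with $\varphi(t)\to\infty$. If
$\Phi(|Z_t|)/\varphi(t)\to1$ $\mathbf P_0$-a.s., then
$\Phi(|X_t|)/\varphi(t)\to1$ $P$-a.s.\ on $\Surv$.
\end{cor}

\begin{proof}
A sum of $k\ge1$ copies of $|Z_t|$ lies between their maximum and $k$ times
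their maximum. So the hypothesis also holds $\mathsf P$-a.s.\ on
$\{Z_0\ne0\}$. Apply Theorem \ref{comparison} with
$f=\Phi^{-1}((1\pm\eps)\varphi)$, and let $\eps\downarrow0$.
\end{proof}

\begin{rem}
For branching Brownian motion on $\R$ with rate $C|x|^p$, one has
$\log|Z_t|\sim Kt^{(2+p)/(2-p)}$ a.s.\ for some $K=K(p,C)>0$ when $0\le p<2$
\cite{BBHHR}, and $\log\log|Z_t|\sim2\sqrt{2C}\,t$ a.s.\ when $p=2$
\cite{BBHH}. Chen and Engl\"ander note that those proofs also apply to the
rate $1+C|x|^p$. We do not reprove these particle estimates. Given them,
Corollary \ref{rates} yields \cite[Theorem 1.2]{CE}, where the constant
printed as $2\sqrt2C$ should read $2\sqrt{2C}$. $\hfill\diamond$
\end{rem}

\section{Appendix: survival with vanishing mass}

We show that conservativeness cannot be dropped from Theorem
\ref{comparison}(iii)(b), even when $\frac1\beta L$ has constant
coefficients. The idea is to let small amounts of mass linger in tiny traps
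while the rest escapes to infinity.

Let $D=\R^3$ and $A=\Delta+2\partial_1$. For $z\in\frac1{16}\mathbb Z^3$ put
$\sigma_z=10^{-3}e^{-|z|^2}$. Take a smooth $\chi$ with
$1_{B(0,4)}\le\chi\le1_{B(0,5)}$, and define
\[
\frac1{\beta(x)}=e^{-|x|^2}
+\sum_z\sigma_z^{-5/2}\chi\Big(\frac{x-z}{\sigma_z}\Big),
\qquad L=\beta A,\qquad\alpha=\beta.
\]
The function $h(x)=e^{-x_1}$ satisfies $(L+\beta)h=0$. So $T_th\le h$, and
Assumption \ref{CEassumption} holds.

\begin{thm}
For this superdiffusion, $|X_t|\to0$ a.s., although $P(\Surv)\ge1-e^{-1}$.
\end{thm}

\begin{proof}
The diffusion $Y$ is a time change of the $A$-diffusion $\xi$, with
$\dd s=\beta(Y_t)\,\dd t$. Using the Gaussian density of $\xi_s$, we find
\[
\int_0^\infty T_t1(0)\,\dd t
=\int_0^\infty e^s\,\mathbb E_0\frac1{\beta(\xi_s)}\,\dd s
=\int_{\R^3}\frac{e^{y_1}}{4\pi|y|\beta(y)}\,\dd y.
\]
This is finite, since the term indexed by $z$ contributes
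$O(\sigma_z^{1/2}e^{|z|})$. Hence $Ee^{-|X_t|}\ge e^{-T_t1(0)}$ tends to $1$
along a sequence of times, and $W=0$ a.s.\ in \eqref{W}.

Now fix $T>0$. Consider a lattice point $z$ for which $\sigma=\sigma_z$
satisfies $16T\sqrt\sigma\le1$; this excludes only finitely many $z$. Put
\[
q=|x-z|^2+\sigma^2,\qquad U_z=\{q<1/64\},\qquad v_z=e^{-t/T}(q^{-1}-64).
\]
On $U_z$ we have $\Delta q^{-1}=2q^{-2}-8\sigma^2q^{-3}$ and
$|2\partial_1q^{-1}|\le\frac12q^{-2}$. Therefore
\[
\beta(Av_z+v_z-v_z^2)\ge\beta e^{-t/T}q^{-2}\big(\tfrac12-8\sigma^2/q\big).
\]
If $q\ge16\sigma^2$, the right side is nonnegative. Otherwise
$\beta\le\sigma^{5/2}$ and $\sigma^2\le q\le1/128$, so the right side is at
least $-8\sqrt\sigma\,e^{-t/T}q^{-1}\ge-v_z/T$. In both cases it is at least
$\dot v_z$. So $v_z$ is a subsolution in $U_z$, and it vanishes on
$\partial U_z$.

Every point lies within $1/16$ of some lattice point $z$, and there
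$v_z\ge64/e>1$ for $t\le T$. Take $R$ so large that no lattice point within
distance $1$ of $\partial B(0,R)$ is excluded. Take $g\in C_c^+(\R^3)$ with
$g\ge1$ on $B(0,R)$, and with $g\ge v_z(\cdot,0)$ on $U_z$ for these finitely
many $z$. By (F1) on the sets $U_z$, we have $S_tg\ge1$ on $\partial B(0,R)$
for $t\le T$. Comparison with the constant solution $1$ on $B(0,R)$ gives
$S_Tg(0)\ge1$. Thus $P(X_T=0)\le e^{-1}$ for every $T$. The nonnegative
supermartingale $1-e^{-|X_t|}$ stays at zero once it gets there, so
$P(\Surv^c)\le e^{-1}$.
\end{proof}

\begin{rem}\label{csp}
When $\alpha=\beta$, the compact support property implies that $L$ is
conservative. The criterion for that property is that \eqref{cumulant} has no
nonzero solution with initial value zero \cite[Theorem 3.4]{EP}. The
solutions in $D_n$ with initial value $0$ and boundary value $1$ lie between
$\mathbb P_x(\tau_{D_n}\le t)$ and $1$. They decrease to a solution with
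initial value zero that dominates $\mathbb P_x(\tau_D\le t)$.
$\hfill\diamond$
\end{rem}

\begin{thebibliography}{BBHHR}

\bibitem[BBHH]{BBHH}
J. Berestycki, \'E. Brunet, J. W. Harris and S. C. Harris,
\emph{The almost-sure population growth rate in branching Brownian motion
with a quadratic breeding potential}, Statist. Probab. Lett. \textbf{80}
(2010); arXiv:0912.1360.

\bibitem[BBHHR]{BBHHR}
J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts,
\emph{Growth rates of the population in a branching Brownian motion with an
inhomogeneous breeding potential}, Stochastic Process. Appl. \textbf{125}
(2015); arXiv:1203.0513.

\bibitem[CE]{CE}
Z.-Q. Chen and J. Engl\"ander,
\emph{Superdiffusions with large mass creation --- construction and growth
estimates}, arXiv:1706.09864 (2017). Published as \emph{Superdiffusions with
super-exponential growth: construction, mass and spread}, Ann. Inst. Henri
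Poincar\'e Probab. Stat. \textbf{56} (2020), 1809--1840.

\bibitem[Do]{Do}
J. L. Doob, \emph{Stochastic Processes}, Wiley, 1953.

\bibitem[Dy]{Dy}
E. B. Dynkin, \emph{Superprocesses and partial differential equations},
Ann. Probab. \textbf{21} (1993), 1185--1262.

\bibitem[EK]{EK}
J. Engl\"ander and A. E. Kyprianou, \emph{Local extinction versus local
exponential growth for spatial branching processes}, Ann. Probab.
\textbf{32} (2004), 78--99.

\bibitem[EP]{EP}
J. Engl\"ander and R. G. Pinsky, \emph{On the construction and support
properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially
dependent branching}, Ann. Probab. \textbf{27} (1999), 684--730.

\bibitem[Fi]{Fi}
P. J. Fitzsimmons, \emph{Construction and regularity of measure-valued Markov
branching processes}, Israel J. Math. \textbf{64} (1988), 337--361.

\bibitem[FS]{FS}
K. Fleischmann and J. M. Swart, \emph{Trimmed trees and embedded particle
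systems}, Ann. Probab. \textbf{32} (2004), 2179--2221.

\bibitem[Ka]{Ka}
O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer,
2002.

\bibitem[Li]{Li}
G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World
Scientific, 1996.

\bibitem[Mc]{Mc}
H. P. McKean, \emph{Application of Brownian motion to the equation of
Kolmogorov--Petrovskii--Piskunov}, Comm. Pure Appl. Math. \textbf{28} (1975),
323--331.

\bibitem[RP]{RP}
L. C. G. Rogers and J. W. Pitman, \emph{Markov functions}, Ann. Probab.
\textbf{9} (1981), 573--582.

\end{thebibliography}

\end{document}
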